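\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\cla}{\overline{A}}
\newcommand{\ind}{\mathbf{1}_A}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Sharp Condition on Exclusion Zones for the Coexistence of Predator and Prey with an Allee Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a diffusive predator--prey system in which the prey have a strong Allee effect and the predators are barred from part of the habitat. Berestycki, Fagan and Safsten proved that a coexistence equilibrium exists when the predators are surrounded by a sufficiently thick predator-free spherical shell. We replace this hypothesis by a necessary and sufficient one. Call the exclusion zone \emph{viable} if the prey have a nonzero steady state there when the predation zone is lethal. A convex habitat supports coexistence for every predator mortality below the conversion rate if and only if its exclusion zone is viable. In an arbitrary habitat, viability gives coexistence and uniform persistence up to a critical mortality, which we identify, and two coexistence equilibria when the mortality is small. Without viability, sufficiently efficient predators drive both species to extinction from all initial data. We also find the optimal thickness of the shell, which is explicit and independent of the dimension. Finally, we show that in a nonconvex habitat an arbitrarily large exclusion zone can fail to produce coexistence.
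\end{abstract}

\section{Introduction}

\subsection{Exclusion zones and over-exploitation}

A prey population with a strong Allee effect collapses once its density is everywhere below a threshold. An efficient predator can therefore destroy its own food supply. One remedy, familiar from marine reserves, is to close part of the habitat to the predators, who then live on the prey that diffuse out of the closed region.

Berestycki, Fagan and Safsten~\cite{BFS} proved that this remedy produces a coexistence equilibrium if the closed region contains a thick enough spherical shell around the predators. Their theorem does not say how thick the shell must be, which other exclusion zones work, or whether the populations persist in time. We show that these questions are governed by a scalar problem for the prey alone.

\subsection{The model and viable exclusion zones}

As in~\cite{BFS}, the prey density $u$ and the predator density $v$ satisfy
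\begin{equation}\label{model}
\begin{cases}
u_t-d_u\Delta u=f(u)-\beta\ind uv & \text{in }\Omega,\\
v_t-d_v\Delta v=(\alpha u-\gamma)v & \text{in }A,\\
\partial_\nu u=0\text{ on }\partial\Omega,\qquad \partial_\nu v=0\text{ on }\partial A,
\end{cases}
\end{equation}
with positive constants $d_u,d_v,\alpha,\beta,\gamma$. The habitat $\Omega\subset\R^N$, $N\geq1$, is a smooth bounded connected open set. The predation zone $A\subset\Omega$ is a nonempty connected open set with Lipschitz boundary, and $\Omega\setminus\cla$ is the \emph{exclusion zone}. We allow $A$ to touch $\partial\Omega$, or even to equal $\Omega$. Disconnected predation zones are treated in Section~\ref{sec:disconnected}. The growth term $f\in C^2([0,1])$ satisfies:
\begin{itemize}
\item[(F1)] $f(0)=f(\theta)=f(1)=0$, $f<0$ on $(0,\theta)$ and $f>0$ on $(\theta,1)$, for some $\theta\in(0,1)$.
\item[(F2)] $F(1)>0$, where $F(s)=\int_0^sf$.
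\end{itemize}
We write $\theta'$ for the zero of $F$ in $(\theta,1)$. Equations are understood in the weak sense, and prey densities always take values in $[0,1]$. Initial data for~\eqref{model} are continuous, with $0\leq u_0\leq1$ and $v_0\geq0$. A \emph{coexistence equilibrium} is a stationary solution with $0<u<1$ on $\clo$ and $v>0$ on $\cla$.

The worst case for the prey is that every individual entering $A$ is eaten. To describe it, let $H^1_A=\{\psi\in H^1(\Omega):\psi=0\text{ a.e.\ in }A\}$ and consider
\begin{equation}\label{refuge}
\xi\in H^1_A,\quad 0\leq\xi\leq1,\qquad d_u\int_\Omega\nabla\xi\cdot\nabla\psi=\int_\Omega f(\xi)\psi\quad\text{for all }\psi\in H^1_A.
\end{equation}
This is the equation $-d_u\Delta\xi=f(\xi)$ in the exclusion zone, with a Dirichlet condition on the interface with $A$ and a Neumann condition on the rest of the boundary. We call the exclusion zone \emph{viable} if~\eqref{refuge} has a nonzero solution. This property involves none of the parameters $\alpha,\beta,\gamma,d_v$.

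\subsection{Sharp conditions for coexistence}

We will see that~\eqref{refuge} has a maximal solution $\zeta$. When $\zeta\not\equiv0$, the prey-only problem
\begin{equation}\label{preyonly}
-d_u\Delta w=f(w)\text{ in }\Omega,\qquad\partial_\nu w=0\text{ on }\partial\Omega
\end{equation}
has a smallest solution $u_*$ above $\zeta$. It is the state that the prey reach by spreading from the exclusion zone in the absence of predators. For $w\in C(\clo)$, set
\[
\Lambda[w]=\max\Big\{\int_A\big(\alpha w\phi^2-d_v|\nabla\phi|^2\big):\phi\in H^1(A),\ \int_A\phi^2=1\Big\},
\]
and define
\[
\gamma_*=\Lambda[u_*],\qquad\gamma_{**}=\inf\{\Lambda[w]:w\not\equiv0\text{ solves }\eqref{preyonly}\}.
\]
Then $0<\gamma_{**}\leq\gamma_*\leq\alpha$, and $\gamma_*=\alpha$ exactly when $u_*\equiv1$ (Step~3 below). Our main result makes no assumption on the shape of $\Omega$ or $A$.

\begin{theorem}\label{thm:main}
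If the exclusion zone is viable, the following hold.
\begin{itemize}
\item[(i)] For every $\gamma\in(0,\gamma_*)$, system~\eqref{model} has a coexistence equilibrium with $u$ nonconstant and $\zeta<u<u_*$. For $\gamma\in(0,\gamma_{**})$, it has at least two coexistence equilibria.
\item[(ii)] For every $\gamma\in(0,\gamma_*)$, there is $\eta>0$ such that all solutions with $u_0\geq\zeta$ and $v_0\not\equiv0$ satisfy
\[
u\geq\eta\text{ on }\clo,\qquad\eta\leq v\leq1/\eta\text{ on }\cla\qquad\text{for all large }t.
\]
The value $\gamma_*$ is sharp here: if $\gamma\geq\gamma_*$ and $u_0\leq u_*$, then $v\to0$ uniformly as $t\to\infty$.
\end{itemize}
If the exclusion zone is not viable, the following holds instead.
\begin{itemize}
\item[(iii)] There is $p_0=p_0(\Omega,A,f,d_u)>0$ such that, whenever $\gamma/\alpha<p_0$, every solution with $v_0\not\equiv0$ converges uniformly to $(0,0)$. In particular, there is then no coexistence equilibrium.
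\end{itemize}
\end{theorem}

Integrating the predator equation shows that coexistence requires $\gamma<\alpha$. Our second theorem gives geometric conditions under which this whole range is attained. Let $B_\sigma$ be the ball of radius $\sigma$ about the origin, and let $\sigma_N$ be the least $\sigma$ for which
\begin{equation}\label{ball}
-d_u\Delta V=f(V),\quad V>0\quad\text{in }B_\sigma\subset\R^N,\qquad V=0\quad\text{on }\partial B_\sigma
\end{equation}
has a solution. As recalled in Appendix~\ref{app}, $\sigma_1<\sigma_N$ for $N\geq2$, and
\begin{equation}\label{sigma1}
\sigma_1=\min_{\theta'<m<1}\sqrt{\frac{d_u}{2}}\int_0^m\frac{ds}{\sqrt{F(m)-F(s)}}.
\end{equation}
Let $\Sigma$ be the nonconvex part of $\partial\Omega$, that is, the set of boundary points having no convex neighborhood relative to $\clo$. Let $\dist_\Omega$ denote distance measured along paths in $\clo$.

\begin{theorem}\label{thm:geometry}
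Assume one of the following.
\begin{itemize}
\item[(G1)] $\Omega$ is convex and the exclusion zone is viable.
\item[(G2)] The closed convex hull $\mathcal C$ of $A$ lies in $\Omega$, and $\dist(\mathcal C,\partial\Omega)\geq\sigma_1$.
\item[(G3)] There is a nonempty closed set $E$ with $\Sigma\subset E\subset\clo$ and $\dist_\Omega(E,A)\geq\sigma_N$.
\end{itemize}
Then the exclusion zone is viable and $u_*\equiv1$. Hence the existence and persistence statements of Theorem~\ref{thm:main} hold for every $\gamma\in(0,\alpha)$.
\end{theorem}

For example, (G3) holds for sets of any shape with $\dist(A,\partial\Omega)\geq\sigma_N$. In a convex habitat, it holds as soon as one point of $\clo$ is at distance $\sigma_N$ from $A$.

Theorem~1.2 of~\cite{BFS} gives one coexistence equilibrium for $\gamma<\alpha$ when
\begin{equation}\label{shell}
A\subset B_\rho\subset B_{\rho+R_0}\subset\Omega
\end{equation}
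and $R_0$ is large enough. The proof there uses an unspecified $R_0>2\sigma_N$. Part (iii) of the next result gives the best value.

\begin{corollary}\label{cor}
Fix $\alpha,\beta,d_u,d_v$ and $f$.
\begin{itemize}
\item[(i)] For any $\Omega$, coexistence equilibria exist for all small $\gamma>0$ if and only if the exclusion zone is viable.
\item[(ii)] For convex $\Omega$, they exist for all $\gamma\in(0,\alpha)$ if and only if the exclusion zone is viable. For $\Omega=(0,L)$ and $A=(0,a)$, this condition reads $L-a\geq\sigma_1$.
\item[(iii)] In every dimension, they exist for all $\gamma\in(0,\alpha)$ and all $\rho,A,\Omega$ satisfying~\eqref{shell} if and only if $R_0\geq\sigma_1$.
\end{itemize}
\end{corollary}

The constant $\sigma_N$ in (G3) is also optimal (Proposition~\ref{prop:optimal}), and convexity cannot be dropped from Corollary~\ref{cor}(ii) (Theorem~\ref{thm:dumbbell}).

\subsection{Related literature}

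Du and Shi~\cite{DuShi} introduced protection zones for logistic prey and found a critical size given by a principal Dirichlet eigenvalue. Viability is a nonlinear counterpart of their condition, suited to a prey species that cannot grow from low density. For prey with a strong Allee effect, Wang, Shi and Wei~\cite{WSW} studied over-exploitation without a protection zone. Cui, Shi and Wu~\cite{CSW} showed that it can be avoided if the Allee threshold is low and the zone is large. The use of a Dirichlet solution in the zone as a lower barrier for the prey comes from this line of work.

The closest results are those of~\cite{BFS}. Besides the theorem quoted above, that paper proves existence in one dimension for large $L-a$ (Theorem~4.2), and nonexistence of coexistence equilibria for $A=\Omega$ and small $\gamma$ (Theorem~3.1). Corollary~\ref{cor}(ii) makes the former sharp. Theorem~\ref{thm:main}(iii) extends the latter to every nonviable zone and to time-dependent solutions. From~\cite{BFS} we take the plan of computing a degree above a solution of a mixed boundary value problem, the use of sliding to rule out prey-only states, and the integral bound on the predators.

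Several other tools are classical. We use monotone iteration~\cite{Sattinger}, the fixed point index in convex sets~\cite{Amann,Dancer}, an eigenfunction-weighted population as in permanence theory~\cite{CC}, the instability theorem of Casten--Holland and Matano~\cite{CH,Matano}, and the sliding method~\cite{BN,BHM}. Our counterexample rests on the known blocking of bistable invasions by narrow passages~\cite{Matano,BHM,BBC}. The contributions of this paper are the dichotomy of Theorem~\ref{thm:main}, including the threshold $\gamma_*$ and the second equilibrium, and the geometric conditions with their optimal constants.

\section{Coexistence equilibria for a viable exclusion zone}\label{sec:existence}

We prove Theorem~\ref{thm:main}(i) in six steps. Steps 1 and 2 do not assume viability.

\subsection*{Step 1. Linear estimates and a comparison lemma}

Let $D$ be a bounded connected Lipschitz domain, and let $\Gamma_D(t,x,y)\geq0$ be the Neumann heat kernel of $d\Delta$ in $D$. It is bounded for each $t>0$ \cite[Section~2.4]{Davies}. Since $0$ is a simple isolated eigenvalue, it follows that $|D|\Gamma_D\to1$ uniformly as $t\to\infty$. Fix a time $\tau_D$ at which $\frac12\leq|D|\Gamma_D\leq2$. By comparison, a function $w\geq0$ with Neumann boundary conditions satisfies
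\begin{align}
w_t-d\Delta w\leq cw\quad&\Longrightarrow\quad w(t+\tau_D,\cdot)\leq2e^{c\tau_D}\fint_Dw(t,\cdot),\label{upper}\\
w_t-d\Delta w\geq-cw\quad&\Longrightarrow\quad w(t+\tau_D,\cdot)\geq\tfrac12e^{-c\tau_D}\fint_Dw(t,\cdot),\label{lower}
\end{align}
where $\fint$ denotes the average. These bounds apply in particular to stationary $w$. We use them with $(D,d)=(\Omega,d_u)$ and $(A,d_v)$. Compactness will come from the following estimate~\cite{Nittka}: a solution of $-\Delta w=h$ in $D$ with Neumann conditions has a H\"older norm on $\overline D$ bounded by $C(\|w\|_\infty+\|h\|_\infty)$.

Fix $K>\max|f'|$. Then $|f(s)|\leq Ks$, and $g(s)=f(s)+Ks$ increases from $0$ to $K$ on $[0,1]$. Call $q\in L^\infty(\Omega)$ \emph{admissible} if $q\geq0$ and $q=0$ outside $A$. For such $q$ and measurable $h:\Omega\to[0,1]$, let $w=\T_qh$ solve
\[
-d_u\Delta w+(K+q)w=g(h)\text{ in }\Omega,\qquad\partial_\nu w=0\text{ on }\partial\Omega.
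\]
Then $0\leq\T_qh\leq1$, and $\T_qh$ is nondecreasing in $h$ and nonincreasing in $q$. The fixed points of $\T_q$ are the solutions of
\begin{equation}\label{Pq}
-d_u\Delta u=f(u)-qu\text{ in }\Omega,\qquad\partial_\nu u=0\text{ on }\partial\Omega.
\end{equation}
A nonzero solution of~\eqref{Pq} is positive on $\clo$ by~\eqref{lower}, and it satisfies
\begin{equation}\label{basic}
\max u\geq\theta,\qquad\int_\Omega u\geq c_1:=\tfrac12\theta|\Omega|e^{-K\tau_\Omega},\qquad\int_\Omega\big(d_u|\nabla u|^2+qu^2\big)\leq K|\Omega|.
\end{equation}
The first bound holds because $\int f(u)=\int qu\geq0$. The second follows from the first and~\eqref{upper}. The third comes from testing with $u$.

\begin{lemma}\label{lem:comparison}
Let $\xi\not\equiv0$ solve~\eqref{refuge}.
\begin{itemize}
\item[(i)] If $q$ is admissible and $\xi\leq h\leq1$, then $\T_qh\geq\xi+c$ for some constant $c>0$.
\item[(ii)] Let $u$ solve the prey equation in~\eqref{model} for some locally bounded $v\geq0$, with measurable initial datum $\xi\leq u_0\leq1$. Then $u(t,\cdot)\geq\xi$ for all $t\geq0$.
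\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $w=\T_qh$, and let $\chi$ solve $-d_u\Delta\chi+K\chi=\ind$ with Neumann conditions. Both are positive on $\clo$ by~\eqref{lower}. Choose $\eps>0$ with $\eps\chi\leq w$. Then $\psi=(\xi+\eps\chi-w)^+$ lies in $H^1_A$, so we may use it to test the equations for $\xi$, $\chi$ and $w$. Since $q\psi=\ind\psi=0$, we get
\[
\int_\Omega\big(d_u|\nabla\psi|^2+K\psi^2\big)=\int_\Omega\big(g(\xi)-g(h)\big)\psi\leq0.
\]
Hence $w\geq\xi+\eps\min\chi$.

(ii) The function $\psi=(\xi-u)^+$ lies in $H^1_A$. Testing both equations with it gives $\frac{d}{dt}\int\psi^2\leq2K\int\psi^2$, and $\psi=0$ at $t=0$.
\end{proof}

\subsection*{Step 2. The maximal state of the exclusion zone}

For $k\geq0$, let $z_k$ be the maximal solution of~\eqref{Pq} with $q=k\ind$. By the usual monotone method~\cite{Sattinger}, $z_k$ is the decreasing limit of the iterates $\T_{k\ind}^n1$. It is also the uniform limit as $t\to\infty$ of the solution of
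\begin{equation}\label{Z}
Z_t-d_u\Delta Z=f(Z)-k\ind Z,\qquad\partial_\nu Z=0,\qquad Z(0,\cdot)=1.
\end{equation}
The iteration shows that $z_k$ can only decrease when $k$ or $A$ is enlarged.

\begin{lemma}\label{lem:zeta}
The limit $\zeta=\lim_{k\to\infty}z_k$ is the maximal solution of~\eqref{refuge}. If $\zeta\equiv0$, then $z_k\equiv0$ for all large $k$. Otherwise $\esssup\zeta>\theta$.
\end{lemma}

\begin{proof}
By~\eqref{basic}, $z_k$ is bounded in $H^1(\Omega)$ and $\int_Az_k^2\leq K|\Omega|/k$. Thus $\zeta\in H^1_A$ and $z_k\rightharpoonup\zeta$ in $H^1(\Omega)$. Testing the equation for $z_k$ with $\psi\in H^1_A$ and passing to the limit gives~\eqref{refuge}. By Lemma~\ref{lem:comparison}(i), every solution of~\eqref{refuge} lies below all the iterates $\T_{k\ind}^n1$, hence below $\zeta$.

If $\zeta\equiv0$, then $\int z_k<c_1$ for large $k$, so $z_k\equiv0$ by~\eqref{basic}. Otherwise $\zeta$ is nonconstant, and $\int f(\zeta)\zeta=d_u\int|\nabla\zeta|^2>0$ gives the last claim.
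\end{proof}

\subsection*{Step 3. Recovery of the prey under weak predation}

For the rest of this section, assume that $\zeta\not\equiv0$. Let $\underline u$ solve the prey equation with $v=0$ and initial datum $\zeta$. By Lemma~\ref{lem:comparison}(ii), $\underline u(s,\cdot)\geq\zeta$ for all $s\geq0$, so by comparison $\underline u$ is nondecreasing in time. It therefore converges uniformly to a solution $u_*$ of~\eqref{preyonly}. Comparison also shows that
\begin{equation}\label{minimal}
u_*\leq w\quad\text{for every supersolution $w$ of \eqref{preyonly} with }\zeta\leq w\leq1.
\end{equation}
Since $u_*=\T_0u_*$, Lemma~\ref{lem:comparison}(i) gives $u_*\geq\zeta+c$ for some $c>0$.

We can now check the claims about $\gamma_*$ and $\gamma_{**}$. Clearly $\alpha\min w\leq\Lambda[w]\leq\alpha\max w$. The nonzero solutions of~\eqref{preyonly} have a common positive lower bound, by~\eqref{lower} and~\eqref{basic}, so $0<\gamma_{**}\leq\gamma_*\leq\alpha$. Applying~\eqref{lower} to $1-u_*$, we see that either $u_*\equiv1$ and $\gamma_*=\alpha$, or $\max u_*<1$ and $\gamma_*<\alpha$.

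\begin{lemma}\label{lem:recovery}
For each $\delta>0$ there are $T,\eps_0>0$ with the following property. If $u\geq\zeta$ solves the prey equation on a time interval $[t-T,t]$ during which $0\leq v\leq\eps_0$, then $u(t,\cdot)\geq u_*-\delta$. In particular, this applies to stationary solutions.
\end{lemma}

\begin{proof}
Choose $T$ with $\underline u(T,\cdot)\geq u_*-\delta/2$. The function $y(s,\cdot)=\underline u(s,\cdot)-u(t-T+s,\cdot)$ satisfies $y_s-d_u\Delta y\leq K|y|+\beta\eps_0$ and $y(0,\cdot)\leq0$. Hence $y(T,\cdot)\leq\beta\eps_0Te^{KT}$, which is at most $\delta/2$ for small $\eps_0$.
\end{proof}

\subsection*{Step 4. The fixed point problem}

In $\mathcal E=C(\clo)\times C(\cla)$, consider the closed convex sets
\[
X=\{(u,v):0\leq u\leq1,\ v\geq0\},\qquad X_*=\{(u,v)\in X:\zeta\leq u\leq u_*\text{ a.e.}\}.
\]
Let $G=(-d_v\Delta+\gamma)^{-1}$ with Neumann conditions on $\partial A$. For $\mu\in[0,1]$ and $s\geq0$, put
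\[
\Phi_{\mu,s}(u,v)=\big(\T_{\beta\ind v}\,u,\ G(\mu\alpha uv+s)\big),\qquad\Phi=\Phi_{1,0}.
\]
This map is continuous in $(\mu,s,u,v)$ and compact on bounded sets. It preserves $X$. It also preserves $X_*$, by Lemma~\ref{lem:comparison}(i) and the inequality $\T_qu\leq\T_0u_*=u_*$.

The fixed points of $\Phi$ are the stationary solutions of~\eqref{model}. If such a solution has $v\not\equiv0$, then $u\not\equiv0$ and $u\not\equiv1$. Applying~\eqref{lower} to $v$, $u$ and $1-u$ shows that it is a coexistence equilibrium. Moreover $u$ is nonconstant. Indeed, $\Omega\setminus A$ has positive measure, so a constant $u$ would satisfy $f(u)=0$, and then $uv=0$ in $A$.

A fixed point of $\Phi_{\mu,0}$ satisfies
\[
\gamma\int_Av=\mu\alpha\int_Auv=\frac{\mu\alpha}{\beta}\int_\Omega f(u)\leq\frac{\alpha K|\Omega|}{\beta}
\]
and $-d_v\Delta v\leq\alpha v$. By~\eqref{upper}, there is $S>0$ such that
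\begin{equation}\label{S}
\max v<S\quad\text{for all fixed points of }\Phi_{\mu,0}\text{ in }X,\ 0\leq\mu\leq1.
\end{equation}

Finally, for $w\in C(\clo)$, let $\phi_w$ be a principal Neumann eigenfunction: $d_v\Delta\phi_w+\alpha w\phi_w=\Lambda[w]\phi_w$ in $A$. By Step~1 we may take it continuous and positive on $\cla$. Testing the predator equation with $\phi_w$ shows that every fixed point of $\Phi_{1,s}$ satisfies
\begin{equation}\label{identity}
\int_A\big(\Lambda[w]-\gamma+\alpha(u-w)\big)v\phi_w+s\int_A\phi_w=0.
\end{equation}

\subsection*{Step 5. The first equilibrium}

We use the fixed point index $i(\Phi,U,Y)$ of a compact map on a bounded, relatively open subset $U$ of a closed convex set $Y$ \cite[Section~11]{Amann}. It is defined when there is no fixed point on the relative boundary of $U$. It is additive and homotopy invariant, it vanishes when there is no fixed point, and it equals $1$ for a constant map into $U$. When $U$ is open in $\mathcal E$, it is the Leray--Schauder degree $\deg(I-\Phi,U,0)$. Sets written in braces below are taken within $Y$.

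\begin{proposition}\label{prop:index}
Let $\gamma<\gamma_*$. Then $i(\Phi,\{\max v<S\},Y)=1$ for $Y=X$ and for $Y=X_*$, whereas $i(\Phi,\{\max v<\eps\},X_*)=0$ for all small $\eps>0$.
\end{proposition}

\begin{proof}
By~\eqref{S}, we may deform $\Phi$ to $\Phi_{0,0}$ on $\{\max v<S\}$. We then deform $\Phi_{0,0}$ linearly to the constant map $(u_*,0)$. All fixed points of the second homotopy have $v=0$, so the first index is $1$.

Apply Lemma~\ref{lem:recovery} with $\delta=(\gamma_*-\gamma)/(2\alpha)$, and let $\eps\leq\eps_0$. A fixed point of $\Phi_{1,s}$ in $X_*$ with $\max v=\eps$ would satisfy $u\geq u_*-\delta$. The left side of~\eqref{identity} with $w=u_*$ would then be positive. So no such fixed point exists, and the index of $\Phi_{1,s}$ on $\{\max v<\eps\}$ is independent of $s\geq0$. It is zero for $s>\gamma\eps$, because every fixed point satisfies $v\geq s/\gamma$.
\end{proof}

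By additivity,
\begin{equation}\label{one}
i(\Phi,\{\eps<\max v<S\},X_*)=1,
\end{equation}
so $X_*$ contains a coexistence equilibrium. Every such equilibrium has $u\geq\zeta+c$ for some $c>0$, by Lemma~\ref{lem:comparison}(i). The difference $y=u_*-u\geq0$ is nonzero and satisfies $-d_u\Delta y\geq-Ky$, so $y>0$ on $\clo$. This proves the first claim of Theorem~\ref{thm:main}(i). It also shows that all coexistence equilibria in $X_*$ lie in the interior of $X_*$ in $\mathcal E$.

\subsection*{Step 6. The second equilibrium}

Let $\gamma<\gamma_{**}$. By~\eqref{basic}, a fixed point of $\Phi_{1,s}$ in $X$ has either $u\equiv0$ or $\max u\geq\theta$. Accordingly, we consider the subsets of $X$
\[
O_0=\{\max u<\theta/2,\ \max v<\eps\},\qquad O_1=\{\max u>\theta/2,\ \max v<\eps\}.
\]
Suppose that $(u,v)\in\overline{O_0}$ is a fixed point of $r\Phi$ with $0\leq r\leq1$. Integrating the first equation gives $K\int u\leq\int g(u)$, that is, $\int f(u)\geq0$. Hence $u\equiv0$, and then $v\equiv0$. Thus $i(\Phi,O_0,X)=1$.

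Next, for small $\eps$, no $\Phi_{1,s}$ has a fixed point with $u\not\equiv0$ and $\max v=\eps$. Otherwise there would be such fixed points $(u_n,v_n)$ with $0<\max v_n\to0$. A subsequence of $u_n$ would converge uniformly to a solution $w$ of~\eqref{preyonly} with $\max w\geq\theta$. Since $\Lambda[w]>\gamma$, this contradicts~\eqref{identity} for large $n$. Increasing $s$ as in Step~5, we find $i(\Phi,O_1,X)=0$. Proposition~\ref{prop:index} now gives
\begin{equation}\label{zero}
i(\Phi,\{\eps<\max v<S\},X)=1-1-0=0.
\end{equation}

Let $U$ be the set of interior points of $X_*$ in $\mathcal E$ with $\eps<\max v<S$. By Step~5, $U$ contains all the fixed points counted in~\eqref{one}, and none lies on $\partial U$. Hence
\[
i(\Phi,U,X)=\deg(I-\Phi,U,0)=i(\Phi,U,X_*)=1.
\]
In view of~\eqref{zero}, $\Phi$ has a fixed point outside $U$ with $v\not\equiv0$. This completes the proof of Theorem~\ref{thm:main}(i).\qed

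\section{Persistence and extinction}\label{sec:dynamics}

We turn to the time-dependent problem. Both sides of the dichotomy use an upper bound on the predators.

\begin{lemma}\label{lem:bounded}
There is $M$, independent of the initial data, such that $v\leq M$ on $\cla$ for all large $t$.
\end{lemma}

\begin{proof}
The quantity $Q=\alpha\int_\Omega u+\beta\int_Av$ satisfies
\[
Q'=\alpha\int_\Omega f(u)-\beta\gamma\int_Av\leq\alpha(K+\gamma)|\Omega|-\gamma Q.
\]
This bounds $\limsup\int_Av$. Since $v_t-d_v\Delta v\leq\alpha v$, the claim follows from~\eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\phi=\phi_{u_*}$ and $J(t)=\int_Av\phi$. Then $J$ is comparable to $\int_Av$, and
\begin{equation}\label{J}
J'=\int_A\big(\gamma_*-\gamma+\alpha(u-u_*)\big)v\phi.
\end{equation}
Suppose first that $\gamma<\gamma_*$, $u_0\geq\zeta$ and $v_0\not\equiv0$. Then $u\geq\zeta$ for all time by Lemma~\ref{lem:comparison}(ii). Also $J'\geq-\alpha J$, so $J>0$. Take $T,\eps_0$ from Lemma~\ref{lem:recovery} with $\delta=(\gamma_*-\gamma)/(2\alpha)$. For $t\geq T+\tau_A$ and $s\in[t-T,t]$, estimate~\eqref{upper} gives
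\[
\max v(s,\cdot)\leq CJ(s-\tau_A)\leq Ce^{\alpha(T+\tau_A)}J(t)=:C_1J(t),
\]
where $C_1$ does not depend on the data. By Lemma~\ref{lem:recovery} and~\eqref{J}, for $t\geq T+\tau_A$,
\[
J(t)\leq\eps_0/C_1\quad\Longrightarrow\quad J'(t)\geq\tfrac12(\gamma_*-\gamma)J(t).
\]
Hence $J\geq\eps_0/C_1$ for all large $t$. Since $v_t-d_v\Delta v\geq-\gamma v$, estimate~\eqref{lower} turns this into a pointwise lower bound for $v$. For large $t$ we also have $u_t-d_u\Delta u\geq-(K+\beta M)u$ and $\int u\geq\int\zeta>0$, so~\eqref{lower} bounds $u$ from below. None of these bounds depends on the data.

Suppose now that $\gamma\geq\gamma_*$ and $u_0\leq u_*$. Then $y=u_*-u\geq0$ for all time, and $J'\leq-\alpha\int_Ayv\phi$. Assume that $J$ has a positive limit. By~\eqref{lower}, $v\geq c>0$ for large $t$, and therefore $\int_0^\infty\!\int_Ay<\infty$. On the other hand, for large $t$,
\[
y_t-d_u\Delta y\geq-(K+\beta c)y+\beta c\ind u_*.
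\]
Integration over $\Omega$ gives $\liminf\int_\Omega y>0$, and then~\eqref{lower} gives $\liminf\min y>0$. This is a contradiction. So $J\to0$, and $v\to0$ uniformly by~\eqref{upper}.
\end{proof}

The extinction proof has two parts. Since the predators stay bounded, the prey in $A$ must be scarce, on average, during some long period. A nonviable zone cannot carry the prey through that period.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By Lemma~\ref{lem:zeta}, there is $k>0$ with $z_k\equiv0$. The solution $Z$ of~\eqref{Z} then tends to $0$. Choose $T>0$ with $\int_\Omega Z(T,\cdot)\leq c_1/3$, where $c_1$ is defined in~\eqref{basic}, and set
\begin{equation}\label{p0}
p_0=\frac{c_1}{3kTe^{KT}|A|}.
\end{equation}
This number depends only on $\Omega$, $A$, $f$ and $d_u$.

Let $\gamma<\alpha p_0$ and $v_0\not\equiv0$. By~\eqref{lower}, $v>0$ on $\cla$ for $t\geq\tau_A$. Testing the predator equation with $1/v$ gives
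\begin{equation}\label{log}
\frac{d}{dt}\int_A\log v=d_v\int_A\frac{|\nabla v|^2}{v^2}+\int_A(\alpha u-\gamma)\geq\int_A(\alpha u-\gamma).
\end{equation}
It follows that for some $t_0\geq\tau_A$,
\begin{equation}\label{scarce}
\int_{t_0}^{t_0+T}\!\!\int_Au\leq p_0T|A|.
\end{equation}
Indeed, otherwise $\int_A\log v$ would increase by at least $(\alpha p_0-\gamma)T|A|$ over every period of length $T$, contradicting Lemma~\ref{lem:bounded}.

Let $y(s,\cdot)=u(t_0+s,\cdot)-Z(s,\cdot)$, so that $y(0,\cdot)\leq0$. On the set where $y>0$ we have $Z<u$, and hence
\[
y_s-d_u\Delta y\leq f(u)-f(Z)+k\ind Z\leq Ky+k\ind u.
\]
Testing with $\min(y^+/\eps,1)$ and letting $\eps\to0$, we obtain
\[
\frac{d}{ds}\int_\Omega y^+\leq K\int_\Omega y^++k\int_Au(t_0+s,\cdot).
\]
Gr\"onwall's inequality, \eqref{scarce} and~\eqref{p0} now give
\[
\int_\Omega u(t_0+T,\cdot)\leq\frac{c_1}{3}+ke^{KT}p_0T|A|=\frac{2c_1}{3}.
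\]
By~\eqref{upper}, $u(t_0+T+\tau_\Omega,\cdot)\leq2\theta/3$. Comparison with the equation $\dot w=f(w)$ shows that $u\to0$ uniformly. Thus $\alpha u-\gamma\leq-\gamma/2$ for large $t$, and $v\to0$ uniformly as well.
\end{proof}

\section{Geometry of the exclusion zone}\label{sec:geometry}

In this section we prove Theorem~\ref{thm:geometry} and Corollary~\ref{cor}.

\subsection{Convex habitats}

We use the following theorem~\cite{CH,Matano}. If $\Omega$ is smooth, bounded and convex, and $w$ is a nonconstant solution of~\eqref{preyonly}, then the principal Neumann eigenvalue of $-d_u\Delta-f'(w)$ is negative.

\begin{proof}[Proof of Theorem~\ref{thm:geometry} under (G1)]
Suppose that $u_*$ is nonconstant. Let $\lambda<0$ be the eigenvalue just described, with eigenfunction $\varphi>0$ on $\clo$. As $\eps\to0^+$,
\[
-d_u\Delta(u_*-\eps\varphi)-f(u_*-\eps\varphi)=-\eps\lambda\varphi+o(\eps)>0
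\]
uniformly on $\clo$. Since $u_*\geq\zeta+c$, the supersolution $u_*-\eps\varphi$ lies above $\zeta$ for small $\eps$. This contradicts~\eqref{minimal}. Hence $u_*$ is a constant zero of $f$. It exceeds $\theta$ by Lemma~\ref{lem:zeta}, so $u_*\equiv1$.
\end{proof}

\subsection{Nonconvex habitats}

Conditions (G2) and (G3) are handled by a single sliding lemma.

\begin{lemma}\label{lem:sliding}
Let $\theta<m<1$, and let $(t,x)\mapsto\xi_t(x)\in[0,m]$ be continuous on $[0,t_1]\times\clo$. Assume the following.
\begin{itemize}
\item[(a)] $\xi_0=0$ on $A$, $\xi_0\not\equiv0$ and $\xi_{t_1}\equiv m$. For each $t>0$, $\xi_t=m$ on a nonempty open set.
\item[(b)] Whenever $t>0$ and $\xi_t(x_0)>0$, there is a classical solution $\psi$ of $-d_u\Delta\psi=f(\psi)$ near $x_0$ in $\R^N$ such that $\psi(x_0)=\xi_t(x_0)$ and $\psi\leq\xi_t$ near $x_0$ in $\clo$. If $x_0\in\partial\Omega$, it also satisfies $\partial_\nu\psi(x_0)\leq0$.
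\end{itemize}
Then the exclusion zone is viable and $u_*\equiv1$.
\end{lemma}

\begin{proof}
Let $h$ be H\"older continuous with $\xi_0\leq h\leq1$, and let $w=\T_{k\ind}h$. We claim that $w\geq\xi_0$. If not, then $b=\max(\xi_0-w)>0$. Choose $t>0$ with $\|\xi_t-\xi_0\|_\infty<b/4$, and let $x_0$ maximize $\xi_t-w$. The maximum exceeds $3b/4$, so $\xi_0(x_0)>0$ and $x_0\notin\cla$. In particular, $w$ is a classical solution near $x_0$. With $\psi$ as in (b), the function $y=\psi-w$ has a local maximum at $x_0$ relative to $\clo$, and $y>b/2$ nearby. Since $g$ is increasing and $2K$-Lipschitz, near $x_0$ we have
\[
d_u\Delta y=Ky-g(\psi)+g(h)\geq Ky-\big(g(\xi_t)-g(\xi_0)\big)\geq K(y-b/2)>0.
\]
This is impossible if $x_0\in\Omega$. If $x_0\in\partial\Omega$, Hopf's lemma gives $\partial_\nu y(x_0)>0$, contrary to (b). The claim follows.

Iterating from $h=1$, we get $z_k\geq\xi_0$ for all $k$, and so $\zeta\geq\xi_0$. Hence the zone is viable, and $u_*>\xi_0$ on $\clo$ by Step~3.

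Suppose that there is a first $t\in(0,t_1]$ at which $\xi_t$ touches $u_*$. At a contact point $x_0$ we have $\xi_t(x_0)>0$, and the function $\psi$ in (b) touches $u_*$ from below. By the strong maximum principle, and by Hopf's lemma if $x_0\in\partial\Omega$, we have $\psi=\xi_t=u_*$ near $x_0$. The contact set is thus open and closed in $\clo$, so $u_*\equiv\xi_t$. Then $u_*=m$ on an open set, which is impossible because $f(m)\neq0$. Therefore $u_*>\xi_{t_1}=m>\theta$. Since $\int f(u_*)=0$, we conclude that $u_*\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry} under (G2) or (G3)]
Put $n=1$ in case (G2) and $n=N$ in case (G3). Let $V(r)$ be the radial profile of a solution of~\eqref{ball} in dimension $n$ with $\sigma=\sigma_n$, and let $m=V(0)\in(\theta,1)$. Extend this profile to a continuous nonincreasing function $W$ on $\R$, equal to $m$ for $r\leq0$ and to $0$ for $r\geq\sigma_n$. Define
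\[
\xi_t(x)=W(\ell(x)-t),\qquad
\ell(x)=\begin{cases}\sigma_1-\max\limits_{|\omega|=1}\min\limits_{z\in\mathcal C}\,(x-z)\cdot\omega&\text{in case (G2)},\\[2mm]\dist_\Omega(x,E)&\text{in case (G3)}.\end{cases}
\]
The max--min expression is nonpositive on $\mathcal C$ and equals $\dist(x,\mathcal C)$ outside $\mathcal C$. So in both cases $\ell$ is continuous and $\ell\geq\sigma_n$ on $A$. Also $\ell\leq0$ on $\partial\Omega$ in case (G2), and on $E$ in case (G3). Thus (a) holds with $t_1=\max\ell$.

We verify (b) for $t>0$. If $\ell(x_0)<t$, then $\xi_t=m$ near $x_0$. We take $\psi=V(|(x-x_0)\cdot\omega|)$, for any unit vector $\omega$, in case (G2), and $\psi=V(|x-x_0|)$ in case (G3). Both have zero gradient at $x_0$. It remains to treat the points with $0\leq\ell(x_0)-t<\sigma_n$.

\medskip
\noindent\textbf{Case (G2).} Such a point is not on $\partial\Omega$. The function $\ell$ is a minimum of affine functions with unit gradient, so one of them, $\ell_0$, satisfies $\ell\leq\ell_0$ with equality at $x_0$. Near $x_0$, the planar function $\psi=V(|\ell_0-t|)$ solves the equation, and $\psi\leq W(\ell_0-t)\leq\xi_t$ with equality at $x_0$.

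\medskip
\noindent\textbf{Case (G3).} Shortest paths in $\clo$ exist, and $\dist_\Omega$ induces the usual topology. A shortest path that avoids $\Sigma$ is locally a shortest path in a convex set, so it is a straight segment.

On a shortest path from $x_0$ to $E$, take the point $y$ with $\ell(y)=t$ and $\dist_\Omega(x_0,y)=\ell(x_0)-t$. If $\dist_\Omega(x,x_0)<t/2$, then
\[
\dist_\Omega(x,y)<\ell(x_0)-t/2<\ell(x).
\]
A shortest path from $x$ to $y$ therefore avoids $E$, and so it is the segment $[x,y]\subset\clo$. Hence $\ell(x)-t\leq|x-y|$, with equality at $x_0$. It follows that $\psi(x)=V(|x-y|)$ touches $\xi_t$ from below at $x_0$. If $x_0\in\partial\Omega$, the inclusion $[x_0,y]\subset\clo$ gives $(x_0-y)\cdot\nu(x_0)\geq0$, and so $\partial_\nu\psi(x_0)\leq0$.

\medskip
Lemma~\ref{lem:sliding} now applies in both cases.
\end{proof}

\subsection{Optimality of the constants}

\begin{proposition}\label{prop:optimal}
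The exclusion zone is not viable in any of the following situations.
\begin{itemize}
\item[(i)] $\Omega=(0,L)$ and $A=(0,a)$, with $L-a<\sigma_1$.
\item[(ii)] $N\geq2$, $\Omega=B_{2r}$ and $A=B_{2r}\setminus\overline{B_r}$, with $r<\sigma_N$.
\item[(iii)] $\Omega=B_{\rho+R_0}$ and $A=B_\rho$, with $0<R_0<\sigma_1$ fixed and $\rho$ large.
\end{itemize}
\end{proposition}

\begin{proof}
In each case a nonzero $\zeta$ would be positive in the exclusion zone, or in a component of it, by the strong maximum principle. In (ii) it would solve~\eqref{ball} with $\sigma<\sigma_N$. In (i), its reflection about $x=L$ would solve the one-dimensional problem with $\sigma<\sigma_1$. Both are impossible.

For (iii), suppose that $\zeta\not\equiv0$ along a sequence $\rho\to\infty$. By maximality $\zeta$ is radial, and $y_\rho(r)=\zeta(\rho+r)$ satisfies
\[
d_u\Big(y_\rho''+\frac{N-1}{\rho+r}y_\rho'\Big)+f(y_\rho)=0\text{ in }(0,R_0),\qquad y_\rho(0)=y_\rho'(R_0)=0,\qquad\max y_\rho>\theta.
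\]
Integrating from $R_0$ gives $|y_\rho'|\leq KR_0(1+R_0/\rho)^{N-1}/d_u$. So a subsequence converges in $C^2$ to a nonzero solution $y\geq0$ of $d_uy''+f(y)=0$ with $y(0)=y'(R_0)=0$. This contradicts (i).
\end{proof}

By Theorem~\ref{thm:main}(iii), none of these configurations supports coexistence for small $\gamma$. Taking $E=\{L\}$ in (i) and $E=\{0\}$ in (ii), we see that $\sigma_N$ cannot be lowered in (G3). By (iii), $\sigma_1$ cannot be lowered in (G2).

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorem~\ref{thm:main}(i) and (iii). Adding (G1) gives the first statement of (ii). The one-dimensional criterion follows from (G3) with $E=\{L\}$ and Proposition~\ref{prop:optimal}(i). Finally, \eqref{shell} with $R_0\geq\sigma_1$ implies (G2), while Proposition~\ref{prop:optimal}(iii) rules out every smaller $R_0$.
\end{proof}

\section{Further properties}

\subsection{A large exclusion zone need not suffice}

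An exclusion zone containing a ball of radius $\sigma_N$ is always viable. To see this, let $\xi$ be the solution of~\eqref{ball} on that ball, extended by zero. For $h\geq\xi$, the function $(\xi-\T_qh)^+$ vanishes outside the ball. Testing with it as in Lemma~\ref{lem:comparison} gives $\T_qh\geq\xi$, and hence $\zeta\geq\xi$.

At the start of Section~3 of~\cite{BFS}, the existence theorem is described informally as requiring only a large ball in the exclusion zone. By (G3), this stronger statement is true in convex habitats. In general it is false.

\begin{theorem}\label{thm:dumbbell}
Let $N\geq2$, $R>0$ and $0<p_1<p_2<\theta$. There are a smooth domain $\Omega$ and a ball $A$ with $\cla\subset\Omega$ such that $\Omega\setminus\cla$ contains a ball of radius $R$, and \eqref{model} has no coexistence equilibrium for any $\alpha,\beta,\gamma,d_v$ with $p_1\leq\gamma/\alpha\leq p_2$.
\end{theorem}

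\begin{proof}
By~\eqref{log} and the identity $\int_A(\alpha u-\gamma)v=0$, a coexistence equilibrium satisfies
\begin{equation}\label{sandwich}
\fint_Au\leq\frac\gamma\alpha\leq\max_{\cla}u.
\end{equation}
Choose $\kappa>1$ with $\kappa\big(1-2^{-N}(1-p_2/\theta)\big)<1$. By scaling, the heat kernels of $d_u\Delta$ satisfy
\[
|B_r|\,\Gamma_{B_r}(r,x,y)=|B_1|\,\Gamma_{B_1}(1/r,x/r,y/r),
\]
which tends uniformly to $1$ as $r\to0$. Fix $r$ so small that $e^{Kr}|B_r|\Gamma_{B_r}(r,\cdot,\cdot)\leq\kappa$, and let $A=B_{r/2}$.

Fix $x_*\in\partial B_r$. Join $B_r$ to a disjoint ball of radius $R$ by thin channels attached at $x_*$. This gives uniformly bounded smooth domains $\Omega_n$, containing both balls, with $\partial B_r\setminus\{|x-x_*|<1/n\}\subset\partial\Omega_n$. We claim that some $\Omega_n$ has the required property. If not, each carries a coexistence equilibrium $(u_n,v_n)$ for some parameters with $\gamma_n/\alpha_n\in[p_1,p_2]$.

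By~\eqref{basic}, a subsequence of $u_n$ converges to some $w$, weakly in $H^1(B_r)$ and strongly in $L^2(B_r)$. Let $\psi\geq0$ be smooth on $\overline{B_r}$ and vanish near $x_*$. For large $n$ we have $\psi\,\partial_\nu u_n=0$ on $\partial B_r$. Testing $-d_u\Delta u_n\leq f(u_n)$ with $\psi$ and passing to the limit gives
\begin{equation}\label{subsol}
d_u\int_{B_r}\nabla w\cdot\nabla\psi\leq\int_{B_r}f(w)\psi.
\end{equation}
A point has zero $H^1$ capacity when $N\geq2$, so~\eqref{subsol} extends by density to all nonnegative $\psi\in H^1(B_r)$. Thus $w$ is a weak Neumann subsolution of $-d_u\Delta w=Kw$ in $B_r$. Let $b=\esssup w$. Comparison with the heat flow up to time $r$, together with~\eqref{sandwich}, gives
\[
b\leq\kappa\fint_{B_r}w\leq\kappa\big(2^{-N}p_2+(1-2^{-N})b\big).
\]
By the choice of $\kappa$, this forces $b<\theta$. Taking $\psi=1$ in~\eqref{subsol} gives $\int f(w)\geq0$, and so $w\equiv0$. The interior estimate for nonnegative subsolutions \cite[Theorem~8.17]{GT} now yields $\max_{\cla}u_n\leq C\|u_n\|_{L^2(B_r)}\to0$. But $\max_{\cla}u_n\geq p_1$ by~\eqref{sandwich}, a contradiction.
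\end{proof}

For $R\geq\sigma_N$ the zone in this example is viable, so coexistence does occur for small $\gamma$. Less efficient predators fail because too few prey pass through the channel to feed them.

\subsection{Disconnected predation zones}\label{sec:disconnected}

Suppose that $A$ has several components, as is permitted in~\cite{BFS}. Viability and each of (G1)--(G3) are preserved when $A$ is replaced by one of its components. Under any of (G1)--(G3), we therefore obtain, for each $\gamma<\alpha$ and each component, an equilibrium with $v>0$ on that component and $v=0$ on the others.

Positivity on all components cannot be expected, even under~\eqref{shell}. Let $N=1$ and $p=\gamma/\alpha<\theta$, and let $A$ consist of three separated intervals inside an interval of length $l$, where $p+Kl^2/(8d_u)<\theta$. If $v>0$ on all three, then integrating the predator equation over each gives points $x_1<x_2<x_3$ with $u(x_i)=p$. Since $-d_uu''\leq K$, we have $0<u<\theta$ on $[x_1,x_3]$. Then $u$ is strictly convex there and cannot take the same value three times. Thus Theorem~1.2 of~\cite{BFS} should be read with $A$ connected, or with $v\not\equiv0$ in place of $v>0$.

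\section{Discussion}

Whether an exclusion zone protects arbitrarily efficient predators from themselves depends only on the prey: they must be able to live in the zone while losing every individual that leaves it. Whether it also supports less efficient predators depends on how well the prey can recolonize the predation zone, and this is measured by $\gamma_*$.

These results bear on the sudden extinction seen in the one-dimensional simulations of~\cite{BFS}, which start from $u_0\equiv1$. By Theorems~\ref{thm:main} and~\ref{thm:geometry}, both species persist from this datum whenever $a\leq L-\sigma_1$ and $\gamma<\alpha$. For any $a_0>L-\sigma_1$, both die out for all $a\geq a_0$ once $\gamma/\alpha$ is small enough, because the same $k$ and $T$ serve in~\eqref{p0} for all such $a$. The extinction threshold therefore tends to $L-\sigma_1$ as $\gamma/\alpha\to0$.

\subsection{Future work}

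Our constants are optimal among those that work for all $\gamma\in(0,\alpha)$. For one fixed value of $\gamma$, a smaller zone may suffice, and we have not determined the exact set of mortalities for which a nonviable zone supports coexistence. The stability of the equilibria in Theorem~\ref{thm:main}(i) is also open. The oscillations computed in~\cite{BFS} suggest that persistence need not mean convergence to an equilibrium.

\appendix
\section{The critical radii}\label{app}

We collect the standard facts about~\eqref{ball} used above. Extend $f$ by zero outside $[0,1]$. By (F2), the functional $\int_{B_\sigma}\big(\frac{d_u}2|\nabla V|^2-F(V)\big)$ has a negative minimum on $H^1_0(B_\sigma)$ for large $\sigma$. By the maximum principle, a minimizer solves~\eqref{ball}.

By the theorem of Gidas, Ni and Nirenberg~\cite{GNN}, every solution of~\eqref{ball} is radial, with $V'(r)<0$ for $0<r<\sigma$. The strong maximum principle and Hopf's lemma give $m=V(0)<1$ and $V'(\sigma)<0$. Multiplying the radial equation by $V'$, we find
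\[
\frac{d_u}2V'(r)^2+F(V(r))=F(m)-d_u(N-1)\int_0^r\frac{V'(s)^2}{s}\,ds.
\]
Taking $r=\sigma$ shows that $F(m)>0$, so $m>\theta'$. The same identity gives
\begin{equation}\label{timemap}
\sigma\geq\sqrt{\frac{d_u}2}\int_0^m\frac{ds}{\sqrt{F(m)-F(s)}},
\end{equation}
with equality if and only if $N=1$.

Since $-d_u\Delta V\leq K$, we have $\theta<m\leq K\sigma^2/(2Nd_u)$. So the radii for which~\eqref{ball} is solvable have a positive infimum $\sigma_N$. Rescale a minimizing sequence of solutions to the unit ball. By elliptic estimates a subsequence converges, and the limit has maximum at least $\theta'$. Hence the infimum is attained.

When $N=1$, each $m\in(\theta',1)$ gives a solution of~\eqref{ball}, through the initial conditions $V(0)=m$, $V'(0)=0$. Together with~\eqref{timemap}, this proves~\eqref{sigma1} and the inequality $\sigma_1<\sigma_N$ for $N\geq2$.

\end{document}
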